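\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dv}{div}

\title[Quantum Navier--Stokes equations with cold pressure]{A short existence proof for the quantum Navier--Stokes equations with cold pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gisclon and Lacroix-Violet on global weak solutions of the barotropic quantum Navier--Stokes equations with a cold pressure. It uses one Galerkin approximation with no regularizing term, one entropy identity and one passage to the limit. All values $\eps\ge0$ of the scaled Planck constant are treated together, and the same compactness argument gives the limit $\eps\to0$. An appendix shows that two auxiliary regularity assertions in the original statements are false and have to be omitted.
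\end{abstract}

\maketitle

\section{Introduction-Motivations}

On the torus $\Omega=(\mathbb R/2\pi\mathbb Z)^d$, $1\le d\le3$, we study the system
\begin{equation}\label{qns}
\left\{
\begin{array}{l}
\partial_tn+\dv(nu)=0,\\[1mm]
\displaystyle\partial_t(nu)+\dv(nu\otimes u)+\nabla P(n)-2\eps^2n\nabla\Big(\frac{\Delta\sqrt n}{\sqrt n}\Big)=2\nu\dv(nD(u)),\\[3mm]
n|_{t=0}=n_0,\qquad (nu)|_{t=0}=m_0:=n_0u_0.
\end{array}\right.
\end{equation}
It describes a viscous quantum fluid \cite{BM} with density $n$ and velocity $u$. Here $D(u)=\frac12(\nabla u+\nabla u^T)$, the viscosity is $\nu>0$, and $\eps\ge0$ is the scaled Planck constant. The pressure is $P=p+p_c$, where $p(n)=n^\gamma$ with $\gamma\ge1$. The cold pressure $p_c$, an idea of Bresch and Desjardins \cite{BD}, is continuous on $(0,\infty)$ and satisfies
\[
p_c'(n)=c\,n^{-4k-1}\quad(n<1),\qquad p_c'(n)=n^{\gamma-1}\quad(n>1),\qquad c>0,\ k>1 .
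\]

Without $p_c$, J\"ungel \cite{Ju} constructed global solutions for $\eps>\nu$, in a formulation with test functions $n\phi$ and with $\gamma>3$ if $d=3$. Dong \cite{Do} and Jiang \cite{Ji} extended his result to $\eps=\nu$ and $\eps<\nu$. Gisclon and Lacroix-Violet \cite{GL} added $p_c$ to obtain weak solutions in the usual sense for all $\gamma\ge1$ and to let $\eps\to0$. They add a term $\delta(\Delta w-w)$ to a Galerkin scheme for the effective velocity $w=u+\nu\nabla\log n$, take two successive limits, and finish with a stability step. Their compactness argument uses evolution equations for $\sqrt n$ and $1/\sqrt n$, pointwise convergence of the momentum, and higher integrability of $\sqrt n\,u$.

The other constructions we know for such systems also have several layers. For $\eps=0$ and general viscosities, Bresch, Desjardins and Zatorska \cite{BDZ} use an augmented system with three parameters besides the Galerkin dimension. Vasseur and Yu \cite{VY}, with drag terms in place of $p_c$, use four. The harder problem with neither cold pressure nor drag is solved in \cite{AS} through global smooth solutions of a modified system, and in \cite{LV,JP} by adding a renormalization step to the scheme of \cite{VY}.

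Our purpose is to show that \eqref{qns} needs no intermediate layer. We solve the continuity equation exactly, project the unmodified momentum equation onto trigonometric polynomials, and require $w$ to be such a polynomial. The approximate solutions then satisfy an exact entropy identity which is coercive for every $\eps\ge0$ and contains all the required estimates. Strong convergence of $\sqrt n\,u$ follows by reading $\int n|u|^2$ as a duality product between $nu$ and $u$.

The ingredients are known. The scheme is J\"ungel's \cite{Ju} with $\delta=0$, and its mass matrix is inverted as in \cite[Chapter 7]{Fe}. For smooth solutions the identity is the average of the energy balance and the Bresch--Desjardins entropy balance \cite{BDL}. This is the $\kappa$-entropy of \cite{BDZ} with $\kappa=1/2$; see also \cite[Section 3]{GL}. The duality argument comes from the constant viscosity theory \cite{Li,Fe}. Our contribution is to observe that these suffice, with a single limit. The proof uses only Picard iteration, the heat semigroup and the maximum principle, Sobolev embeddings and basic functional analysis.

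Section \ref{s:main} contains the statements and Section \ref{s:est} the estimates. Existence is proved in Section \ref{s:ex}, and the limit $\eps\to0$ is taken in Section \ref{s:lim}. The appendix contains two counterexamples and is not used in the proofs.

\section{Main results}\label{s:main}

Fix $T>0$. We write $Q=(0,T)\times\Omega$ and $L^rY=L^r(0,T;Y(\Omega))$. Integrals without a domain are over $\Omega$. Our convention is $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv A)_i=\sum_j\partial_jA_{ij}$. For smooth $n>0$ one has
\begin{equation}\label{bohm}
2n\nabla\Big(\frac{\Delta\sqrt n}{\sqrt n}\Big)=\dv(n\nabla^2\log n),\qquad
n\nabla^2\log n=\nabla^2n-4\nabla\sqrt n\otimes\nabla\sqrt n .
\end{equation}
The momentum equation tested against $\phi(x)$ therefore reads $\frac d{dt}\int nu\cdot\phi=F_\eps(n,u;\phi)$, where
\begin{align*}
F_\eps(n,u;\phi)={}&\int\big(nu\otimes u-2\nu nD(u)\big):\nabla\phi+\int P(n)\dv\phi\\
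&+\eps^2\int\big(4\nabla\sqrt n\otimes\nabla\sqrt n:\nabla\phi+2\sqrt n\,\nabla\sqrt n\cdot\nabla\dv\phi\big).
\end{align*}

\begin{defi}\label{def}
Let $n\ge0$, $\sqrt n\in L^\infty H^1$, $P(n)\in L^1(Q)$, $u(t)\in W^{1,1}(\Omega)$ for a.e.\ $t$, $\sqrt n\,u\in L^\infty L^2$ and $\sqrt n\,\nabla u\in L^2L^2$. The pair $(n,u)$ is a \emph{weak solution} of \eqref{qns} if
\begin{gather*}
\int n_0\psi(0)+\iint_Q(n\,\partial_t\psi+nu\cdot\nabla\psi)=0,\\
\int m_0\cdot\phi(0)+\iint_Qnu\cdot\partial_t\phi+\int_0^TF_\eps(n,u;\phi)\,dt=0
\end{gather*}
for all smooth $\psi$, $\phi$ on $[0,T]\times\Omega$ that vanish at $t=T$.
\end{defi}

Equivalently, for all smooth $\psi(x)$, $\phi(x)$ and a.e.\ $t$,
\begin{equation}\label{weak}
\int n(t)\psi=\int n_0\psi+\int_0^t\!\!\int nu\cdot\nabla\psi,\qquad
\int(nu)(t)\cdot\phi=\int m_0\cdot\phi+\int_0^tF_\eps(n,u;\phi).
\end{equation}
By density it is enough to check \eqref{weak} for trigonometric polynomials.

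Define the internal energy $h\ge0$ by $h''(s)=P'(s)/s$ and $h(1)=h'(1)=0$. It differs from the function $H+H_c$ of \cite{GL} by an affine function. For $\eps>0$, the finite energy hypothesis of \cite{GL} thus amounts to
\begin{equation}\label{data}
n_0\ge0,\qquad\sqrt{n_0}\in H^1(\Omega),\qquad\sqrt{n_0}\,u_0\in L^2(\Omega),\qquad h(n_0)\in L^1(\Omega).
\end{equation}
Since $h(0+)=\infty$, it forces $n_0>0$ a.e.

\begin{theorem}\label{t:ex}
Let $\nu>0$, $\eps\ge0$, $1\le d\le3$, $T>0$, $\gamma\ge1$, and assume \eqref{data}. Then \eqref{qns} has a weak solution such that $n>0$ a.e.\ and
\begin{gather}
\|\sqrt n\|_{L^\infty H^1}+\|\eps\nabla^2\sqrt n\|_{L^2L^2}+\|\sqrt n\,u\|_{L^\infty L^2}+\|\sqrt n\,\nabla u\|_{L^2L^2}\le C,\label{b1}\\
\|n^\alpha\|_{L^\infty L^2}+\|\nabla n^\alpha\|_{L^2L^2}+\|n^\alpha\|_{L^{10/3}(Q)}\le C\qquad\text{for }-2k\le\alpha\le\gamma/2.\label{b2}
\end{gather}
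The constant $C$ is uniform for $\eps$ in bounded sets. In particular
\[
n\in L^\infty L^\gamma,\qquad n^\gamma\in L^{5/3}(Q),\qquad\nabla(1/\sqrt n)\in L^2L^2,\qquad\sqrt n\in L^2H^2\ \text{ if }\eps>0 .
\]
Moreover $n\nabla u\in L^2L^{3/2}$, and $n\nabla u\in L^2L^2$ if $d=1$.
\end{theorem}

\begin{theorem}\label{t:lim}
Let $(n^\eps,u^\eps)$, $0<\eps<\nu$, be weak solutions with the same data \eqref{data} which satisfy \eqref{b1}--\eqref{b2} uniformly, for instance those of Theorem \ref{t:ex}. Every sequence $\eps\to0$ has a subsequence along which
\begin{align*}
&\sqrt{n^\eps}\to\sqrt{n^0}\ \text{ in }L^\infty H^s\text{ for all }s<1,&&1/\sqrt{n^\eps}\to1/\sqrt{n^0}\ \text{ a.e.},\\
&p(n^\eps)\to p(n^0)\ \text{ in }L^1(Q),&&p_c(n^\eps)\to p_c(n^0)\ \text{ in }L^1(Q),\\
&\sqrt{n^\eps}\,u^\eps\to\sqrt{n^0}\,u^0\ \text{ in }L^2(Q),&&u^\eps\rightharpoonup u^0\ \text{ in }L^2W^{1,8/5}\subset L^2(Q),
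\end{align*}
where $(n^0,u^0)$ is a weak solution of \eqref{qns} with $\eps=0$ satisfying \eqref{b1}--\eqref{b2}.
\end{theorem}

\begin{remark}\label{r:diff}
We compare these statements with those in the arXiv version of \cite{GL}.

(a) Theorem \ref{t:ex} contains every assertion of the existence theorem of \cite{GL} except $n|\nabla u|\in L^2L^2$ for $d=2,3$. That assertion is listed there without proof, and it is false by Proposition \ref{p:false}(i).

(b) Theorem \ref{t:lim} contains what is proved in \cite[Section 5]{GL}. It also gives the weak convergence of $u^\eps$ stated in \cite{GL}, whose exponents are smaller than $2$. The statement in \cite{GL} lists three further convergences that are not proved there. One of them, weak convergence of $\sqrt{n^\eps}$ in $L^2H^2$, is false by Proposition \ref{p:false}(ii). The others are strong convergence of $\sqrt{n^\eps}$ in $L^2H^1$ and of $n^\eps$ in $L^2L^\infty$. We do not claim them, except that the latter follows from Theorem \ref{t:lim} when $d=1$.

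(c) The two $\eps^2$ terms are printed with the opposite sign in the weak formulation of \cite{GL}. We use the sign dictated by \eqref{qns} and \eqref{bohm}.
\end{remark}

\section{A priori estimates}\label{s:est}

We derive the estimates directly for the approximation. Let $X_N$ be the space of $\mathbb R^d$-valued trigonometric polynomials of degree at most $N$ in each variable. Throughout,
\[
v=\nabla\log n,\qquad w=u+\nu v .
\]
An \emph{approximate solution} on a time interval $I$ is a pair $(n,u)$ such that $n>0$, $n\in C(I;C^3)\cap C^1(I;C^1)$, $w\in C^1(I;X_N)$ and
\begin{equation}\label{gal}
\partial_tn+\dv(nu)=0,\qquad\int\partial_t(nu)\cdot\phi=F_\eps(n,u;\phi)\quad\text{for all }\phi\in X_N .
\end{equation}
Its entropy is
\[
\E(n,u)=\int\Big(\frac12n|w|^2+\frac{\nu^2+\eps^2}2\,n|v|^2+h(n)\Big).
\]

\begin{proposition}\label{p:ent}
Every approximate solution satisfies
\begin{equation}\label{ent}
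\frac d{dt}\E(n,u)+\nu\int\Big(n|\nabla u|^2+\eps^2n|\nabla v|^2+h''(n)|\nabla n|^2\Big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\dot f=\partial_tf+(u\cdot\nabla)f$. By the continuity equation, $n\dot f=\partial_t(nf)+\dv(nf\otimes u)$ and $\int n\dot f\cdot f=\frac d{dt}\int\frac12n|f|^2$. Since $nv=\nabla n$, the gradient of the continuity equation is the pointwise identity
\begin{equation}\label{eqv}
n\dot v+\dv(n\nabla u^T)=0 .
\end{equation}
By \eqref{bohm}, the second equation in \eqref{gal} says that
\[
\int n\dot u\cdot\phi=\int P(n)\dv\phi-\int n\big(\nu\nabla u+\nu\nabla u^T+\eps^2\nabla v\big):\nabla\phi\qquad(\phi\in X_N).
\]
Add $\nu$ times \eqref{eqv} tested against $\phi$. This turns $\dot u$ into $\dot w$ and cancels $\nu\nabla u^T$. At each time we may then take $\phi=w=u+\nu v$, and we get
\[
\frac d{dt}\int\frac12n|w|^2=\int P(n)\dv w-\nu\int n\big(|\nabla u|^2+\eps^2|\nabla v|^2\big)-(\nu^2+\eps^2)\int n\nabla u:\nabla v .
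\]
Equation \eqref{eqv} is not projected, so it can be tested against $v$. As $\nabla v$ is symmetric,
\[
\frac d{dt}\int\frac12n|v|^2=\int n\nabla u:\nabla v .
\]
Finally $P$ and $h'$ are locally Lipschitz, and $\nabla P(n)=n\nabla h'(n)=nh''(n)\nabla n$ a.e. (The value $h''(1)$ is irrelevant, since $\nabla n=0$ a.e.\ on $\{n=1\}$.) Hence
\[
\int P(n)\dv w=-\int\nabla h'(n)\cdot(nu+\nu\nabla n)=-\frac d{dt}\int h(n)-\nu\int h''(n)|\nabla n|^2 .
\]
The last three displays give \eqref{ent}.
\end{proof}

\begin{lemma}\label{l:bounds}
An approximate solution on $[0,T]$ satisfies \eqref{b1}--\eqref{b2}, with $C$ depending only on $\nu,\gamma,k,c,T$ and an upper bound for its initial entropy.
\end{lemma}

\begin{proof}
We have $h''(s)\ge cs^{-4k-2}$ for $s<1$ and $h''(s)\ge s^{\gamma-2}$ for $s>1$. These bounds and their second primitives give
\begin{equation}\label{hh}
s^{2\alpha-2}\le Ch''(s),\qquad s^{2\alpha}\le C(1+h(s))\qquad(-2k\le\alpha\le\gamma/2).
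\end{equation}
So \eqref{ent} bounds $n^\alpha$ in $L^\infty L^2\cap L^2H^1\subset L^\infty L^2\cap L^2L^6\subset L^{10/3}(Q)$, which is \eqref{b2}. Since $\sqrt n\,v=2\nabla\sqrt n$ and $u=w-\nu v$, it also bounds every term in \eqref{b1} but the second.

For that term we reprove an inequality from \cite{Ju} (see also \cite{VY}). Integrating by parts,
\[
\int n|v|^4=\int\nabla n\cdot v|v|^2=-\int n\dv(v|v|^2)\le4\int n|v|^2|\nabla v| ,
\]
so that $\|\sqrt n\,|v|^2\|_{L^2}\le4\|\sqrt n\,\nabla v\|_{L^2}$. As $\nabla^2\sqrt n=\frac12\sqrt n\,\nabla v+\frac14\sqrt n\,v\otimes v$, we obtain $\|\nabla^2\sqrt n\|_{L^2}\le\frac32\|\sqrt n\,\nabla v\|_{L^2}$, and \eqref{ent} applies again.
\end{proof}

\section{Proof of global existence of solutions}\label{s:ex}

\subsection{Construction of an approximate solution}

Let $\Pi_N$ be the $L^2$-orthogonal projection onto $X_N$. Let $K_N$ be the Fej\'er kernel of degree $N$ in each variable. It is nonnegative with integral one, and $K_N*f\to f$ in $L^1$ for every $f\in L^1$.

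\begin{proposition}\label{p:gal}
Assume \eqref{data}. For each $N$ there is an approximate solution on $[0,\infty)$ such that, at $t=0$,
\[
n=K_N*n_0,\qquad\Pi_N(nu)=K_N*m_0,\qquad\E(n,u)\le\E(n_0,u_0)<\infty .
\]
\end{proposition}

\begin{proof}
\emph{Local existence.} We take $n$ and $M=\Pi_N(nw)$ as unknowns. For $n>0$ the operator $w\mapsto\Pi_N(nw)$ on $X_N$ is symmetric, linear in $n$, and bounded below by $\min n$. Thus $(n,M)$ determines $w$, and then $u=w-\nu\nabla\log n$. Since $nw=nu+\nu\nabla n$, system \eqref{gal} is equivalent to
\begin{equation}\label{semi}
\partial_tn-\nu\Delta n=-\dv(nw),\qquad
\int\partial_tM\cdot\phi=F_\eps(n,u;\phi)-\nu\int nu\cdot\nabla\dv\phi\quad(\phi\in X_N).
\end{equation}
We prescribe $n(0)=K_N*n_0$, which is smooth and positive, and $M(0)=K_N*(m_0+\nu\nabla n_0)$. Then $\Pi_N(nu)(0)=K_N*m_0$.

The right-hand sides of \eqref{semi} define a map of $(n,M)\in C^3\times X_N$ with values in $C^2\times X_N$. It is bounded and Lipschitz on each set
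\[
B_R=\{(n,M):\ n\ge1/R,\ \|n\|_{C^3}+\|M\|_{L^2}\le R\}.
\]
The heat semigroup preserves lower bounds, does not increase the $C^3$ norm, and satisfies $\|e^{\nu t\Delta}f\|_{C^3}\le Ct^{-1/2}\|f\|_{C^2}$ for $0<t\le1$. For data in $B_R$, the Duhamel form of \eqref{semi} is therefore a contraction on $C([0,\tau];B_{2R})$, with $\tau>0$ uniform over $B_R$. For its fixed point, \eqref{semi} gives $\partial_tn\in C([0,\tau];C^1)$ and $M\in C^1([0,\tau];X_N)$, hence $w\in C^1([0,\tau];X_N)$. So we have an approximate solution, and it can be continued as long as it stays in some $B_R$.

\emph{Global existence.} By \eqref{ent} and \eqref{hh}, the functions $\sqrt n\,w$, $\sqrt n$ and $1/\sqrt n$ stay bounded in $L^2$. Hence $w$ and $nw$ stay bounded in $L^1$. As $X_N$ has finite dimension, $\|w\|_{C^3}+\|M\|_{L^2}\le C_N$, where $C_N$ denotes constants independent of time. The maximum principle for the first equation in \eqref{semi} gives $n(t)\ge e^{-C_Nt}\min n(0)$. For $\sigma\le1$, Duhamel's formula gives
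\[
\sup_{[t,t+\sigma]}\|n\|_{C^3}\le\|n(t)\|_{C^3}+C_N\sqrt\sigma\sup_{[t,t+\sigma]}\|n\|_{C^3},
\]
so $\|n\|_{C^3}$ at most doubles on intervals of a fixed length. On bounded time intervals the solution thus stays in some $B_R$, and it is global.

\emph{Initial entropy.} Put $v_0=\nabla n_0/n_0$ and $w_0=u_0+\nu v_0$. By \eqref{data}, $\E(n_0,u_0)$ is finite. The Cauchy--Schwarz inequality gives $|K_N*(n_0z)|^2\le(K_N*n_0)\,K_N*(n_0|z|^2)$. Taking $z=v_0$ and $z=w_0$, we find at $t=0$
\[
\int n|v|^2\le\int n_0|v_0|^2,\qquad\int\frac{|M|^2}n\le\int n_0|w_0|^2 .
\]
Also $\int n|w|^2=\int M\cdot w$, so $\int n|w|^2\le\int|M|^2/n$ by Cauchy--Schwarz. Lastly, Jensen's inequality gives $\int h(K_N*n_0)\le\int h(n_0)$.
\end{proof}

\subsection{Stability}

One statement serves for both limits $N\to\infty$ and $\eps\to0$.

\begin{proposition}\label{p:stab}
Let $\eps_j\to\eps\ge0$, and let $(n_j,u_j)$ satisfy \eqref{b1}--\eqref{b2} with $\eps_j$ and a fixed constant $C$. Let $(n_{0,j},m_{0,j})\to(n_0,m_0)$ in $L^1$. Assume that, for any given trigonometric polynomials $\psi,\phi$ and all large $j$, the pair $(n_j,u_j)$ satisfies \eqref{weak} with $\eps_j$ and these data. Then a subsequence converges, in all the senses listed in Theorem \ref{t:lim}, to a weak solution $(n,u)$ of \eqref{qns}. This solution satisfies $n>0$ a.e.\ and \eqref{b1}--\eqref{b2}.
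\end{proposition}

\begin{proof}
We extract subsequences without relabelling.

\emph{Step 1: compactness of $n_j$ and $n_ju_j$.} The sequence $\sqrt{n_j}$ is bounded in $L^\infty L^6$, and $1/\sqrt{n_j}$ is bounded in $L^\infty L^8$ (take $\alpha=-2$). For $d\le3$ we have $L^{3/2}\subset H^{-1/2}$ and $L^{8/5}\subset H^{-3/8}$. So \eqref{b1} and H\"older's inequality give uniform bounds for
\[
n_j\ \text{in }L^\infty W^{1,3/2}\subset L^\infty H^{1/2},\qquad
n_ju_j\ \text{in }L^\infty L^{3/2}\subset L^\infty H^{-1/2},\qquad
u_j\ \text{in }L^2W^{1,8/5}\subset L^2H^{5/8}.
\]
In particular we may assume $u_j\rightharpoonup u$ in $L^2W^{1,8/5}$.

Since $|p(s)|+|p_c(s)|\le C(s^\gamma+s^{-4k})$, both pressures are bounded in $L^\infty L^1\cap L^{5/3}(Q)$ by \eqref{b2}. Hence $|F_{\eps_j}(n_j,u_j;\phi)|\le C_\phi(1+\|\sqrt{n_j}\,\nabla u_j\|_{L^2})$. By \eqref{weak}, each Fourier coefficient of $n_j$ and of $n_ju_j$ is then bounded in $H^1(0,T)$ for large $j$. By the Arzel\`a--Ascoli theorem and a diagonal extraction, each of them converges in $L^\infty(0,T)$. For $r<s$, the frequencies $|\xi|>L$ of a function $f$ contribute at most $L^{r-s}\|f\|_{H^s}$ to its $H^r$ norm. Therefore
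\begin{equation}\label{strong}
n_j\to n\quad\text{in }L^\infty L^2,\qquad n_ju_j\to m\quad\text{in }L^\infty H^{-5/8}
\end{equation}
for some $n$ and $m$. As $|\sqrt a-\sqrt b|^2\le|a-b|$, we get $\sqrt{n_j}\to\sqrt n$ in $L^\infty L^4$, and by interpolation in $L^\infty H^s$ for $s<1$. We may also assume $n_j\to n$ a.e. Fatou's lemma and \eqref{b2} show that $n>0$ a.e. So $n_j^\alpha\to n^\alpha$ a.e., and $p(n_j)\to p(n)$, $p_c(n_j)\to p_c(n)$ in $L^1(Q)$ by Vitali's theorem.

\emph{Step 2: the terms containing the velocity.} Since $\frac14+\frac58<1$, we can multiply the strong convergence of $\sqrt{n_j}$ by the weak convergence of $u_j$ and $\nabla u_j$. This gives
\[
\sqrt{n_j}\,u_j\rightharpoonup\sqrt n\,u,\qquad\sqrt{n_j}\,\nabla u_j\rightharpoonup\sqrt n\,\nabla u
\]
in distributions, and by \eqref{b1} weakly in $L^2(Q)$. Multiplying by $\sqrt{n_j}$ once more, we get $n_j\nabla u_j\rightharpoonup n\nabla u$ and $n_ju_j\rightharpoonup nu$ in $L^1(Q)$. Thus $m=nu$. Now pair \eqref{strong} with the weak convergence of $u_j$ in $L^2H^{5/8}$:
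\[
\iint_Qn_j|u_j|^2=\int_0^T\langle n_ju_j,u_j\rangle\,dt\longrightarrow\int_0^T\langle nu,u\rangle\,dt=\iint_Qn|u|^2 .
\]
The brackets are ordinary integrals because $H^{5/8}\subset L^3$. Weak convergence and convergence of the norms give $\sqrt{n_j}\,u_j\to\sqrt n\,u$ in $L^2(Q)$. Hence $n_ju_j\otimes u_j\to nu\otimes u$ in $L^1(Q)$.

\emph{Step 3: the quantum terms.} If $\eps=0$, they are $O(\eps_j^2)$ by \eqref{b1}. If $\eps>0$, the sequence $\sqrt{n_j}$ is bounded in $L^2H^2$ and converges in $L^2L^2$. It then converges in $L^2H^1$, and the quantum terms converge in $L^1(Q)$.

Every term of \eqref{weak} thus passes to the limit. The bounds \eqref{b1}--\eqref{b2} are inherited by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
By Lemma \ref{l:bounds}, the approximate solutions of Proposition \ref{p:gal} satisfy \eqref{b1}--\eqref{b2} uniformly in $N$ and in bounded $\eps$. By \eqref{gal} they satisfy \eqref{weak}, with data $(K_N*n_0,K_N*m_0)$, as soon as $\phi\in X_N$. Proposition \ref{p:stab} with $\eps_j=\eps$ gives the solution. The remaining assertions follow by taking $\alpha=\gamma/2$ and $\alpha=-1/2$ in \eqref{b2}, and by writing $n\nabla u=\sqrt n\,(\sqrt n\,\nabla u)$ with $H^1\subset L^6$, or $H^1\subset L^\infty$ if $d=1$.
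\end{proof}

\section{Low Planck limit}\label{s:lim}

\begin{proof}[Proof of Theorem \ref{t:lim}]
Weak solutions satisfy \eqref{weak} for all trigonometric polynomials. Apply Proposition \ref{p:stab} with $\eps_j\to0$ and $(n_{0,j},m_{0,j})=(n_0,m_0)$.
\end{proof}

\appendix
\section{Two counterexamples}

We justify the two corrections announced in Remark \ref{r:diff}(a) and (b).

\begin{proposition}\label{p:false}
{\rm(i)} If $d\in\{2,3\}$, there are data satisfying \eqref{data} for which no weak solution, for any $\eps\ge0$, has $n\nabla u\in L^2L^2$.

{\rm(ii)} If $d=1$, there are data satisfying \eqref{data} for which no weak solution with $\eps=0$ obeying \eqref{b1}--\eqref{b2} has $\sqrt n\in L^2H^2$. For these data, no sequence $\sqrt{n^\eps}$ as in Theorem \ref{t:lim} is bounded in $L^2H^2$.
\end{proposition}

\begin{proof}
Both parts use the elementary inequality
\begin{equation}\label{trace}
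|f(0)|\le\int_0^\tau\big(\tau^{-1}|f|+|f'|\big)\,dt\qquad(f\in W^{1,1}(0,T),\ 0<\tau\le T).
\end{equation}

(i) Let $n_0\ge1$ be smooth away from the origin, with $\sqrt{n_0}=\log\log(1/|x|)$ near it. Then $\sqrt{n_0}\in H^1$ and $h(n_0)\in L^1$. Choose smooth functions $\chi_j$, $j\ge1$, with disjoint supports, such that $\|\chi_j\|_{L^2}=1$ and $n_0\ge16^j$ on the support of $\chi_j$. Put
\[
\psi_j=\lambda_j^{-1}\chi_j\sin(\lambda_jx_1),\qquad\phi_j=(\partial_1\psi_j)e_2-(\partial_2\psi_j)e_1 .
\]
As $\lambda_j\to\infty$, the quantities $\|\phi_j\|_{L^2}$, $\lambda_j\|\psi_j\|_{L^2}$ and $\lambda_j^{-1}\|\nabla\phi_j\|_{L^2}$ tend to $1/\sqrt2$, while $\|\psi_j\|_{L^\infty}$ and $\lambda_j^{-2}\|\nabla\phi_j\|_{L^\infty}$ tend to $0$. Fix an integer $\lambda_j\ge T^{-1/2}$ for which all five are at most $1$ and the first is at least $1/2$. Then $u_0=n_0^{-1/2}\sum_j2^{-j}\phi_j$ satisfies \eqref{data}.

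Suppose a weak solution has $G(t):=\|n\nabla u(t)\|_{L^2}\in L^2(0,T)$, and let $f_j(t)=\int nu\cdot\phi_j$. We have $\nabla(nu)=n\nabla u+2\sqrt n\,u\otimes\nabla\sqrt n$, and the last term lies in $L^\infty L^1$. Integration by parts therefore gives $|f_j|\le C(\lambda_j^{-1}G+1)$. Since $\dv\phi_j=0$, \eqref{weak} gives $|f_j'|\le C(\lambda_jG+\lambda_j^2)$. By \eqref{trace} with $\tau=\lambda_j^{-2}$, the sequence $f_j(0)$ is bounded. This contradicts
\[
f_j(0)=2^{-j}\int\sqrt{n_0}\,|\phi_j|^2\ge2^{j-2}.
\]

(ii) Take $n_0=1$ and $u_0=\sum_{j\ge1}j^{-1}\cos(2^jx)\in L^2$, and suppose $\sqrt n\in L^2H^2$. Both $n$ and $1/n$ are bounded, because $\sqrt n\in L^\infty H^1$ and $\partial_xn^{-1/2}=-n^{-1}\partial_x\sqrt n\in L^\infty L^1$. Hence $u$ and $z=nu+2\nu\partial_xn$ belong to $L^\infty L^2\cap L^2H^1$. The equations with $\eps=0$ give
\[
\partial_tz=-\partial_x\big(zu+P(n)\big)\in L^2L^1,\qquad z|_{t=0}=u_0 .
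\]
For $f_j(t)=\int z\cos(2^jx)$, the function $2^j|f_j|+|f_j'|$ is thus bounded in $L^2(0,T)$ uniformly in $j$. Now \eqref{trace} with $\tau=2^{-j}$ yields $\pi/j=f_j(0)\le C2^{-j/2}$ for large $j$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} P. Antonelli and S. Spirito, Global existence of finite energy weak solutions of quantum Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1161--1199.

\bibitem{BD} D. Bresch and B. Desjardins, On the existence of global weak solutions to the Navier--Stokes equations for viscous compressible and heat conducting fluids, \emph{J. Math. Pures Appl.} 87 (2007), 57--90.

\bibitem{BDL} D. Bresch, B. Desjardins and C.-K. Lin, On some compressible fluid models: Korteweg, lubrication, and shallow water systems, \emph{Comm. Partial Differential Equations} 28 (2003), 843--868.

\bibitem{BDZ} D. Bresch, B. Desjardins and E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part II. Existence of global $\kappa$-entropy solutions to the compressible Navier--Stokes systems with degenerate viscosities, \emph{J. Math. Pures Appl.} 104 (2015), 801--836.

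\bibitem{BM} S. Brull and F. M\'ehats, Derivation of viscous correction terms for the isothermal quantum Euler model, \emph{Z. Angew. Math. Mech.} 90 (2010), 219--230.

\bibitem{Do} J. Dong, A note on barotropic compressible quantum Navier--Stokes equations, \emph{Nonlinear Anal.} 73 (2010), 854--856.

\bibitem{Fe} E. Feireisl, \emph{Dynamics of Viscous Compressible Fluids}, Oxford University Press, 2004.

\bibitem{GL} M. Gisclon and I. Lacroix-Violet, About the barotropic compressible quantum Navier--Stokes equations, \emph{Nonlinear Anal.} 128 (2015), 106--121; arXiv:1412.1332.

\bibitem{Ji} F. Jiang, A remark on weak solutions to the barotropic compressible quantum Navier--Stokes equations, \emph{Nonlinear Anal. Real World Appl.} 12 (2011), 1733--1735.

\bibitem{Ju} A. J\"ungel, Global weak solutions to compressible Navier--Stokes equations for quantum fluids, \emph{SIAM J. Math. Anal.} 42 (2010), 1025--1045.

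\bibitem{JP} A. J\"ungel and F. Philipp, Global existence analysis for a class of compressible Navier--Stokes--Korteweg equations, arXiv:2608.14044 (2026).

\bibitem{LV} I. Lacroix-Violet and A. Vasseur, Global weak solutions to the compressible quantum Navier--Stokes equation and its semi-classical limit, \emph{J. Math. Pures Appl.} 114 (2018), 191--210.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{VY} A. Vasseur and C. Yu, Global weak solutions to the compressible quantum Navier--Stokes equations with damping, \emph{SIAM J. Math. Anal.} 48 (2016), 1489--1511.

\end{thebibliography}

\end{document}
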